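\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rev}{\operatorname{rev}}

\title{Universal geometric graphs for outerplanar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We construct a geometric graph with exactly $n$ vertices and $O(n^{3/2}\sqrt{\log n})$ edges that contains a crossing-free copy of every outerplanar graph with $n$ vertices. The best previous upper bound was quadratic. Frati, Hoffmann and T\'oth have shown that $n^{2-o(1)}$ edges are necessary when the $n$ vertices are in convex position, so the restriction to convex position costs a polynomial factor.
\end{abstract}

\section{Introduction}

In a \emph{geometric graph}, the vertices are distinct points in the plane, and the edges are line segments with no vertex in their relative interiors. An \emph{embedding} of a graph $G$ into a geometric graph $H$ is an injective map $V(G)\to V(H)$ that sends the edges of $G$ to pairwise noncrossing edges of $H$. We call $H$ \emph{universal} for a family of graphs if every member of the family embeds into $H$. This notion is due to Frati, Hoffmann and T\'oth~\cite{FHT23}. For the $n$-vertex outerplanar graphs, a complete geometric graph on $n$ vertices is universal, and they proved that one cannot do substantially better with $n$ vertices in convex position. It has remained open whether some other placement of the vertices allows a subquadratic number of edges. We answer this question in the affirmative.

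\begin{theorem}\label{thm:main}
The outerplanar graphs with $n$ vertices admit a universal geometric graph with $n$ vertices and $O(n^{3/2}\sqrt{\log n})$ edges.
\end{theorem}

A graph is \emph{outerplanar} if it has a crossing-free drawing with all vertices on the outer face. Examples include forests, cycles and triangulated polygons. As in~\cite{FHT23}, an embedding only has to be crossing-free; it need not keep all vertices on the outer face. The embeddings in Theorem~\ref{thm:main} are spanning, and the need to use every point is the main difficulty in the proof.

\paragraph{Related previous work.}
For abstract graphs, Chung and Graham~\cite{CG78} proved that a graph containing all $n$-vertex trees has $\Omega(n\log n)$ edges, and this bound applies to our problem as well. It is attained up to a constant factor, with exactly $n$ vertices, for the graphs of any fixed treewidth; see Becker, Panagiotou and Pasch~\cite{BPP26} and the earlier work of Kaul and Wood~\cite{KW25}. For planar graphs, Esperet, Joret and Morin~\cite{EJM20} obtained $(1+o(1))n$ vertices and $n^{1+o(1)}$ edges. These constructions do not address crossings.

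The vertex set of a universal \emph{complete} geometric graph is known as a universal point set. Gritzmann et al.~\cite{GMPP91} showed that any $n$ points in general position will do for outerplanar graphs. Fulek and T\'oth~\cite{FT15} found universal sets of $O(n^{3/2}\log n)$ points for planar 3-trees. For all planar graphs, Gordon~\cite{Gor26} recently lowered the quadratic bound of Bannister et al.~\cite{BCDE14} to $n^{1+o(1)}$. The complete graph on any such set has $\Omega(n^2)$ edges.

Frati et al.~\cite{FHT23} constructed a geometric graph with $n$ vertices and $O(n\log n)$ edges that is universal for $n$-vertex forests. For caterpillars, they achieved the same bound in convex position. They also proved that, for every fixed $h$, a geometric graph on $n$ points in convex position needs $\Omega(n^{2-1/h})$ edges to contain all $n$-vertex cycles with $h$ disjoint chords. These are outerplanar graphs of maximum degree three. By Theorem~\ref{thm:main}, their lower bound fails for general point sets when $h\geq 3$.

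Our construction uses several known devices. One is to scale a point set vertically, so that a high point sees all lower points in their left-to-right order. It appears in the stretched grids of Bukh, Matou\v{s}ek and Nivasch~\cite{BMN11}, and was applied to graph drawing in~\cite{FT15,BCDE14,FHT23}. We use a recursive form, similar to the construction of Horton~\cite{Hor83}. Joining each node of a binary tree to all of its descendants goes back to Chung and Graham~\cite{CG83}, and is also part of the construction in~\cite{FHT23}. Blocks whose sizes double with their height in a binary tree were used in~\cite{BCDE14}.

\paragraph{Organization.}
Section~\ref{sec:prop} collects the facts about vertex orders that we need. The geometric graph is defined in Section~\ref{sec:constr}, and its universality is proved in Section~\ref{sec:alg}.

\section{Basic Properties of Ordered Outerplanar Graphs\label{sec:prop}}

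An \emph{ordered graph} is a graph with a linear order on its vertices. We write $[a,b]$, $(a,b]$, etc.\ for intervals in this order, and $\rev(I)$ for the sequence $I$ in reverse. An edge $ac$ \emph{covers} a vertex $b$ if $a<b<c$. The order is \emph{noncrossing} if there are no edges $ac$ and $bd$ with $a<b<c<d$. A graph is outerplanar if and only if it has a noncrossing order~\cite{BK79}. The next lemma is immediate from the definition.

\begin{lemma}\label{lem:basic}
\begin{enumerate}\itemsep -2pt
\item[(a)] A noncrossing order remains noncrossing when it is reversed or cyclically rotated.
\item[(b)] Let $G_1$ and $G_2$ be noncrossing ordered graphs with exactly one common vertex $x$, which is the first (resp., last) vertex of $G_2$. Inserting $G_2-x$ into $G_1$ immediately after (resp., before) $x$ gives a noncrossing order of $G_1\cup G_2$.
\item[(c)] Let $I$ be an interval in a noncrossing order. If $x\in I$ has a neighbor outside $I$, then no edge with both endpoints in $I$ covers $x$.
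\end{enumerate}
\end{lemma}

\paragraph{Pockets.}
A \emph{pocket} is an edge-maximal noncrossing ordered graph $P$ with $|P|\geq 2$ vertices, that is, a single edge or a triangulated polygon. Its first and last vertices are its \emph{roots}, and the others are \emph{interior}. The roots are adjacent, and so are any two consecutive vertices. Every edge $ab$ with $a<b$ spans a \emph{subpocket} $[a,b]$, whose interior vertices have no neighbors outside $[a,b]$. Two subpockets are either nested or have at most one common vertex.

If $|P|\geq 3$, then the roots $s<t$ have a unique common neighbor $w$, the \emph{apex}, and every proper subpocket lies in $[s,w]$ or in $[w,t]$. If $h$ is a root, then its neighbors include the first and the last vertex of $P-h$. Any two successive neighbors of $h$ span a subpocket, and these subpockets contain all edges of $P-h$.

The following lemma will allow us to skip a long part of a pocket by removing only two vertices.

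\begin{lemma}\label{lem:twist}
Let $P$ be a pocket with roots $s<t$. Let $u'v$ be an edge with $u'<v$ such that the distance between $t$ and $v$ in $P$ is at least $3$. Then the subgraph $T$ induced by $[s,u']\cup(v,t)$ has a noncrossing order in which $s$ is first, every neighbor of $t$ precedes every neighbor of $v$, and $u'$ is the last neighbor of $v$.
\end{lemma}
\begin{proof}
In $[s,u']$, let $x$ be the last neighbor of $t$, and let $y$ be the first neighbor of $v$. The interval $(v,t)$ is nonempty because $v$ and $t$ are not adjacent. In this interval, let $y'$ be the last neighbor of $v$, and let $x'$ be the first neighbor of $t$. Since $P$ is noncrossing, and $t$ and $v$ have no common neighbor, we have $x<y$ and $y'<x'$.

No edge crosses $xt$, $yv$, $vy'$ or $x't$. Hence every edge of $T$ lies within $C=[x,y]\cup[y',x']$, or within one of the intervals $[s,x]$, $[y,u']$, $(v,y']$ and $[x',t)$. Each of these four intervals meets $C$ in one vertex. Reverse the order of $C$, rotate $x$ to the front, and insert the four intervals by Lemma~\ref{lem:basic}(b). We obtain the noncrossing order
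$$[s,x],\quad [x',t),\quad \rev\big((y',x')\big),\quad (v,y'],\quad [y,u'],\quad \rev\big((x,y)\big).$$
The neighbors of $t$ are in the first two blocks, and the neighbors of $v$ are in the fourth and fifth.
\end{proof}

\paragraph{Chains.}
A \emph{chain} is an ordered graph in which some vertices are \emph{marked}, and some of the marked vertices, including the first and the last vertex, are designated as \emph{joints}. A \emph{link} is the subgraph induced by two successive joints and the vertices between them; the latter are its \emph{interior} vertices. We require that every edge belong to a link, and that every link be designated as one of the following two types.
\begin{itemize}\itemsep -2pt
\item A \emph{plain} link is noncrossing and has no marked interior vertex. It need not be connected.
\item A \emph{twisted} link has a noncrossing reordering that preserves the relative order of its marked vertices.
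\end{itemize}
Note that no edge covers a joint.

\begin{lemma}\label{lem:reorder}
Every chain has a noncrossing reordering that starts with its first vertex and preserves the relative order of the marked vertices.
\end{lemma}
\begin{proof}
Every link has a noncrossing order that preserves the order of its marked vertices. Only unmarked vertices precede the first joint in this order, so we can rotate them to the end. Now take the links from left to right, and insert each immediately after its first joint, using Lemma~\ref{lem:basic}(b).
\end{proof}

\section{Construction of a Geometric Graph\label{sec:constr}}

We may assume that $n$ is sufficiently large, since otherwise we can use a complete graph in convex position. Put $g=\lceil 200\ln n\rceil+12$, and let $m=2^q$ be the largest power of two with $m\leq\sqrt{n/g}$. Take a complete binary tree with $m$ leaves, where the leaves have height $0$. Each node $\nu$ receives a set $Z_\nu$ of points, called an \emph{arc}. If $\nu$ has height $\ell\geq 1$, then
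$$|Z_\nu|=2^\ell g.$$
This accounts for $qmg=o(n)$ points. The other $n-qmg$ points are distributed as evenly as possible among the arcs of the leaves. Let $S_\nu$ be the union of the arcs in the subtree rooted at $\nu$.

\paragraph{Vertices.}
We position $S_\nu$ recursively. Place $Z_\nu$ on the increasing, strictly concave curve
$$y=1+3x-x^2,\qquad 0\leq x\leq 1/2.$$
If $\nu$ is a leaf, put $L=R=\emptyset$. Otherwise, let $L$ and $R$ be the point sets of its left and right subtrees. Apply to each of them a map $(x,y)\mapsto(\alpha x+\beta,\varepsilon y)$ with $\alpha,\varepsilon>0$, so that $L\subset[-2,-1]\times(-\frac12,\frac12)$ and $R\subset[1,2]\times(-\frac12,\frac12)$. Such maps preserve the left-to-right order, above-below relations and crossings. If $\varepsilon$ is small enough, the following properties hold.
\begin{enumerate}\itemsep -2pt
\item[$P_1$] Every point of $Z_\nu$ lies above every line through two points of $L$ or two points of $R$.
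\item[$P_2$] Every line through two points of $Z_\nu$ has $L$ above it and $R$ below it.
\end{enumerate}
For $P_2$, note that the line through the points with abscissae $x_1$ and $x_2$ is $y=1+x_1x_2+(3-x_1-x_2)x$. It satisfies $y\leq-3/4$ for $x\leq-1$, and $y\geq 3$ for $x\geq 1$.

We use only these two properties, the left-to-right order, and the fact that each arc is increasing and strictly concave. All of them survive a small perturbation. We may therefore assume that the final $n$ points have distinct abscissae and that no three are collinear.

\paragraph{Edges.}
For every node $\nu$, join each point of $Z_\nu$ to all other points of $S_\nu$. Denote the resulting geometric graph by $H_n$.

\subsection{The Number of Edges}

\begin{lemma}\label{lem:count}
The graph $H_n$ has $O(n^{3/2}\sqrt{\log n})$ edges.
\end{lemma}
\begin{proof}
The sets $S_\nu$ for the nodes of a given height are disjoint. Hence the nodes of height $\ell\geq 1$ contribute at most $2^\ell gn$ edges, and the leaves contribute at most $n\lceil n/m\rceil$. The total is at most $2mgn+n\lceil n/m\rceil=O(n\sqrt{ng})$.
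\end{proof}

\subsection{Properties of Arcs}

A vertex of a drawing is \emph{exposed} if the open vertical ray above it does not meet the drawing. Fix a node $\nu$ and write $S_\nu=L\cup Z\cup R$ with $Z=Z_\nu$. A point of $L$ is \emph{farther} than the points of $L$ to its right, and a point of $R$ is farther than the points of $R$ to its left. On $Z$, the left-to-right order coincides with the bottom-to-top order.

\begin{lemma}\label{lem:glue}
Consider a straight-line drawing on a subset of $S_\nu$ with no edge between $L$ and $R$, whose restrictions to $L$ and to $R$ are crossing-free. Suppose that
\begin{enumerate}\itemsep -2pt
\item[(i)] the subgraph on $Z$ is noncrossing in the left-to-right order, and none of its edges covers a vertex that has a neighbor in $R$;
\item[(ii)] every vertex in $L$ (resp., $R$) that has a neighbor in $Z$ is exposed in the restriction to $L$ (resp., $R$);
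\item[(iii)] if $zp$ and $z'p'$ are edges, where $z\in Z$ is higher than $z'\in Z$, and $p,p'$ are both in $L$ or both in $R$, then $p$ is at least as far as $p'$.
\end{enumerate}
Then the drawing is crossing-free. Moreover, a vertex in $Z$ is exposed if no higher vertex in $Z$ has a neighbor in $L$. An exposed vertex of the restriction to $L$ (resp., $R$) remains exposed if no farther vertex in $L$ (resp., $R$) has a neighbor in $Z$.
\end{lemma}
\begin{proof}
By general position, it is enough to consider two edges with four distinct endpoints. Edges with disjoint $x$-ranges do not cross. So we may assume that one edge is $zp$ with $z\in Z$ and $p\in L\cup R$, and that the other is of one of the following four kinds.

\emph{An edge $cd$ within the set, $L$ or $R$, that contains $p$.} If $c$ and $d$ are both to the left or both to the right of $p$, then they lie on the same side of the line $pz$ by $P_1$. Otherwise $p$ lies above the line $cd$ by (ii), and so does $z$ by $P_1$.

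\emph{An edge $cd$ within $Z$.} If $cd$ does not cover $z$, then $c$ and $d$ lie on the same side of the line $pz$ by $P_2$. Otherwise $p\in L$ by (i). Then $p$ lies above the line $cd$ by $P_2$, and so does $z$ by concavity.

\emph{An edge $z'p'$ with $z'\in Z$, where one of $p,p'$ is in $L$ and the other in $R$.} The line $zz'$ separates $p$ from $p'$ by $P_2$.

\emph{An edge $z'p'$ with $z'\in Z$, where $p,p'\in L$ or $p,p'\in R$.} Say $z$ is higher than $z'$, so that $p$ is farther than $p'$ by (iii). If $p,p'\in L$, then $p$ lies to the left of the directed line from $p'$ to $z'$ by $P_1$, and so does $z$ by $P_2$. If $p,p'\in R$, then both lie to its right.

In each case the two edges do not cross. Next, consider an edge whose $x$-range contains a vertex $z\in Z$ in its interior. If the edge lies within $Z$, or joins $Z$ to $R$, then it passes below $z$, by concavity or by $P_2$, respectively. Otherwise it joins a higher vertex in $Z$ to $L$. This proves the claim about $z$. Finally, an edge with an endpoint in $Z$ can pass above a vertex in $L$ or $R$ only if its other endpoint is farther than that vertex.
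\end{proof}

\section{Embedding Algorithm\label{sec:alg}}

We now prove that $H_n$ is universal. Let $\Gamma$ be a chain, and let $W\subseteq V(H_n)$ be a set of $|\Gamma|$ points. The \emph{provisional placement} assigns the vertices of $\Gamma$, in order, to the points of $W$ from left to right. We say that $\Gamma$ \emph{fits} $W$ if, for every twisted link, a single arc provisionally contains all vertices of that link and all interior vertices of the (at most two) adjacent links.

\begin{lemma}\label{lem:embed}
Let $W$ be a set of consecutive points of $S_\nu$ in the left-to-right order, and let $\Gamma$ be a chain that fits $W$. Then $\Gamma$ has an embedding into $H_n$ with vertex set $W$ in which the marked vertices are exposed and appear from left to right in their given order.
\end{lemma}

An outerplanar graph with a noncrossing order is a chain with a single plain link, and it fits $V(H_n)$ if it has $n$ vertices. Thus Theorem~\ref{thm:main} follows from Lemmas~\ref{lem:count} and~\ref{lem:embed}. The rest of this section proves Lemma~\ref{lem:embed} by induction on the height of $\nu$. Write $S_\nu=L\cup Z\cup R$ as before.

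\paragraph{Overview.}
We choose the vertices for $Z$ so that they separate the remaining vertices into two chains, which fit $W\cap L$ and $W\cap R$. The vertices provisionally placed on $Z$ form the \emph{middle}. If the middle contains a joint, then it is already such a separator.

Otherwise the middle lies inside one link, and we must get rid of the edges that cover it. We do so by repeatedly moving a vertex to the highest free point of $Z$. The moved vertices are called \emph{hubs}. A path of hubs leading down to the middle would suffice, but it may be far too long for $Z$. We therefore skip most of it, and turn the skipped parts into twisted links that are stored on lower arcs. This brings the cost down to $O(\log n)$ hubs per arc of $S_\nu$.

\paragraph{One recursive step.}
If $W\cap Z=\emptyset$, then $W$ lies in $L$ or in $R$, and the induction hypothesis applies. So assume that the middle is nonempty. In both cases below, we arrive at a chain $\Gamma'$ that fits a set $W'\subseteq W$ with $W\setminus W'\subseteq Z$, and whose middle $D$ contains a joint. We first describe how to deal with the vertices outside $D$.

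Let $y$ and $y'$ be the first and the last joint in $D$, possibly equal. Split $D$ into the part $D^-$ before $y$, the part $D^0=[y,y']$, and the part $D^+$ after $y'$. Let $\Gamma_L$ and $\Gamma_R$ be the parts of $\Gamma'$ before and after $D$. There is no edge between them, since no edge covers $y$.

If $\Gamma_L$ is nonempty, then all edges between $\Gamma_L$ and $D$ belong to the link that ends at $y$. This link is plain because it meets two arcs. Declare the last vertex of $\Gamma_L$, and every vertex of $\Gamma_L$ with a neighbor in $D$, to be a marked joint. By Lemma~\ref{lem:basic}(c), this splits the remainder of that link into plain links. Hence $\Gamma_L$ becomes a chain that fits $W\cap L$. Treat $\Gamma_R$ in the same way, and embed both chains by induction. If $\nu$ is a leaf, both are empty and no induction is needed.

Only the vertices of $D^-\cup\{y\}$ in $D$ can have neighbors in $\Gamma_L$, and only those of $\{y'\}\cup D^+$ can have neighbors in $\Gamma_R$. Plain links are noncrossing, and the recursive embeddings preserve the order of marked vertices. Therefore the vertices of $D$ satisfy condition~(iii) of Lemma~\ref{lem:glue} provided that
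\begin{equation}\label{eq:heights}
\mbox{heights increase along $D^-\cup\{y\}$, and decrease along $\{y'\}\cup D^+$.}
\end{equation}

\paragraph{Case 1: the middle contains a joint.}
Take $\Gamma'=\Gamma$ and $W'=W$. By Lemma~\ref{lem:reorder}, the chain $D^0$ has a noncrossing order $(X,Y)$ in which $X$ starts with $y$, ends with $y'$, and contains all marked vertices of $D^0$ in their given order. Place $D$ on $W\cap Z$ from bottom to top in the order
$$\rev(D^+),\quad Y,\quad D^-,\quad X.$$
By Lemma~\ref{lem:basic}, the order $(D^-,X,Y)$ is noncrossing, and so is its rotation $(Y,D^-,X)$. The latter ends with $y'$, so it can be inserted into $(\rev(D^+),y')$. Thus the displayed order is noncrossing. The vertex $y'$ is last, and a vertex of $D^+$ can be covered only by an edge within $\{y'\}\cup D^+$. By Lemma~\ref{lem:basic}(c), no vertex with a neighbor in $R$ is covered. Since \eqref{eq:heights} holds, Lemma~\ref{lem:glue} shows that the drawing is crossing-free. All edges incident to $D$ are edges of $H_n$.

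Every marked vertex in $D$ lies in $X$, and no vertex higher than $y$ has a neighbor in $L$. Every vertex outside $D$ that is marked in $\Gamma$ is at least as far as all neighbors of $D$ on its side. By Lemma~\ref{lem:glue}, all marked vertices of $\Gamma$ are exposed. They appear in the required order.

\paragraph{Case 2: the middle contains no joint.}
Now the middle lies in the interior of a link. One joint of this link is placed in $L$ and the other in $R$. Hence the link is plain, $Z\subseteq W$, and $\nu$ has height $\ell\geq 1$. Add edges to this link until it is a pocket. It is enough to embed the enlarged chain, which we still call $\Gamma$.

We select hubs $h_1,h_2,\ldots$ and assign $h_i$ to the $i$th highest point of $Z$. At any time, $W'$ denotes the set of points of $W$ not occupied by hubs, and $\Gamma'$ is a chain on the subgraph of $\Gamma$ induced by the other vertices. The middle always refers to the provisional placement of $\Gamma'$ on $W'$. We \emph{stop} as soon as, after a move, the latest hub has a neighbor in the middle. Until then, the middle lies in the interior of a plain link that is a pocket, called the \emph{current pocket}. We verify below that the middle always has at least four vertices.

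\paragraph{Invariants.}
Regard the marked vertices of $\Gamma$ as the neighbors of a fictitious hub $h_0$, which is used only in $I_1$ and $I_3$. The following properties hold initially and after every move.
\begin{enumerate}\itemsep -2pt
\item[$I_1$] The chain $\Gamma'$ fits $W'$, and every neighbor of a hub in $\Gamma'$ is marked.
\item[$I_2$] Two hubs are adjacent only if they are consecutive. No hub other than the latest has a neighbor in the current pocket or in the middle.
\item[$I_3$] If $i<j$, and $p,p'\in\Gamma'$ are neighbors of $h_i,h_j$, respectively, on the same side of the middle, then $p$ is at least as far from the middle as $p'$.
\end{enumerate}
The interior of the current pocket meets $Z$, while its roots lie on other arcs. So $I_1$ implies that the links adjacent to it are plain. We use two kinds of moves, \emph{steps} and \emph{jumps}. In their description, $P$ is the current pocket and $s<t$ are its roots.

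\paragraph{Steps.}
Let $w$ be the apex of $P$. If $w$ comes after the first vertex of the middle, let the next hub be $h=s$; otherwise let $h=t$. Delete $h$ and keep the order of the other vertices. The middle loses its first vertex if $h=s$, and its last vertex if $h=t$. The other root, and all vertices outside $P$, keep their provisional points.

Make all neighbors of $h$ marked joints. They split $P-h$ into subpockets, which become plain links. If $h$ belonged to a second link, then by Lemma~\ref{lem:basic}(c) they also split the remainder of that link into plain links. In this case, the two vertices immediately before and after $h$ become marked joints, and form an edgeless plain link with no interior.

Twisted links do not move, and the links adjacent to them gain no interior vertices, so $I_1$ is preserved. The neighbors of $h$ lie in $P$ and in the adjacent plain link, whose interiors had no marked vertices, so $I_3$ is preserved.

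If we do not stop, then the middle lies in the interior of one of the new subpockets, which becomes the current pocket. In this case $w$ is not in the middle, and the choice of $h$ ensures that $w$ lies between the middle and the other root. Hence
\begin{equation}\label{eq:interior}
\mbox{after a step, the new current pocket lies in the interior of the old one.}
\end{equation}
The new middle also lies in the interior of $P$, and the interior vertices of $P$ are adjacent to no hub except possibly $h$. This gives $I_2$.

\paragraph{Jumps.}
We describe a \emph{left jump}; a right jump is its mirror image. Let $\lambda$ be the number of vertices of $P$ provisionally placed on the same arc as $s$. Let $[u',v]$ be a subpocket of $P$ with apex $u$, and let $Q=[u,v]$. We may jump to $Q$ if
\begin{enumerate}\itemsep -2pt
\item[$J_1$] the distance between $t$ and $v$ in $P$ is at least $3$;
\item[$J_2$] $|P|-|Q|\leq\lambda$; and
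\item[$J_3$] the link that ends at $s$, if any, has all its interior vertices on the same arc as $s$.
\end{enumerate}
The next two hubs are $t$ and $v$, in this order. Treat the link that starts at $t$, if any, as in a step. Let $T$ be the graph of Lemma~\ref{lem:twist}, and mark the neighbors of $t$ and $v$ in it. Order $T$ as in that lemma, except that $u'$ is moved to the end. This does not change the relative order of the marked vertices, so $T$ is a twisted link with joints $s$ and $u'$. Replace $P$ by the sequence
$$T,\quad (u',u],\quad (u,v).$$
The subpocket $[u',u]$ becomes a plain link. The neighbors of $v$ in $Q$ become marked joints, and split $Q-v$ into plain links.

The graph $T$ and the interval $(u',u]$ together have $|P|-|Q|$ vertices. By $J_2$, all of them are now placed on the arc of $s$. Together with $J_3$, this shows that $T$ meets the requirement for fitting. The older twisted links are unaffected, as in a step, so $I_1$ holds.

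The new middle lies in the interior of $Q$. If we do not stop, the new current pocket is a subpocket of $Q-v$. By $J_1$, the vertex $t$ has no neighbor in $[u',v]$; in particular, this interval lies in the interior of $P$. So $v$ is adjacent to no earlier hub, and it is the only hub with a neighbor in $Q-v$. This gives $I_2$.

To the left of the middle, the previously marked vertices are at or before $s$, and the neighbors of $t$ precede those of $v$ by Lemma~\ref{lem:twist}. To the right of the middle, the neighbors of $v$ lie in $Q$, and those of $t$ lie in the remainder of the plain link that started at $t$. All previously marked vertices on this side are at or beyond the end of that link. This gives $I_3$.

\paragraph{Choice of the moves.}
We proceed in \emph{rounds} until we stop. A round begins with a step. If this step changes the arc that contains the left root of the current pocket, or the arc that contains its right root, then the round ends.

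Otherwise, let $P$ be the current pocket after this step, with roots $s<t$. Let $\lambda$ and $\rho$ be the numbers of vertices of $P$ on the arcs of $s$ and $t$, respectively. Assume that $\lambda\geq\rho$; in the opposite case, exchange left and right. Condition $J_3$ holds, because a link ending at $s$ either has no interior, or lies between the old and the new position of the left root.

Call a subpocket of $P$ \emph{large} if it has at least $|P|-\lambda/2$ vertices. Since $|P|\geq\lambda+2$, any two large subpockets have at least two common vertices. They therefore form a nested sequence $P=Q_0\supset Q_1\supset\cdots\supset Q_k$, in which each is spanned by the apex and a root of its predecessor. Let $u$ be the left root of $Q_k$. Let $Q_j$ be the first of these subpockets with left root $u$, and let $v$ be its right root.
\begin{itemize}
\item Suppose that $j\geq 1$ and that $J_1$ holds. Then $Q_{j-1}=[u',v]$ for some $u'$, its apex is $u$, and $J_2$ holds for $Q=Q_j$. Jump to $Q_j$ and then make one step. After the jump, $u$ is not an interior vertex of the current pocket. By~\eqref{eq:interior}, it is outside the current pocket after the step.
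\item Otherwise $u$ is at distance at most $3$ from $t$ in $P$. Make four steps. The roots of a subpocket separate its interior from the rest of $P$. By~\eqref{eq:interior}, after $i$ steps every vertex of the current pocket is at distance at least $i$ from $t$. So $u$ again ends up outside the current pocket.
\end{itemize}
Every large subpocket contains $u$. Hence, unless we have stopped, the current pocket has fewer than $|P|-\lambda/2$ vertices at the end of the round.

\paragraph{The number of hubs.}
A round selects at most five hubs. The position of the left root moves only to the right, and that of the right root only to the left. Call a round \emph{quiet} if we do not stop during it, and neither position changes its arc. Each of $L$ and $R$ consists of $2^\ell-1$ arcs. So, counting the final round, fewer than $2^{\ell+1}$ rounds are not quiet.

Consider a quiet round after its first step. The current pocket loses more than $\lambda/2$ vertices, while the size of the middle drops by at most four. Moreover, every step advances the position of at least one root. Thus the number of vertices of the current pocket on the arcs of its two roots, which was $\lambda+\rho$, drops by at least
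$$\max\left\{1,\frac{\lambda}{2}-4\right\}\geq\frac{\lambda}{10}\geq\frac{\lambda+\rho}{20}.$$
The first step of a quiet round does not increase this number, which is always between $2$ and $n$. Hence there are at most $20\ln n$ consecutive quiet rounds. At any time, the number of hubs is therefore at most
$$5\cdot 2^{\ell+1}(20\ln n+1)=2^\ell(200\ln n+10)\leq 2^\ell(g-2)\leq|Z|-4.$$
This shows that the middle always has at least four vertices, and that we eventually stop.

\paragraph{Completion of Case 2.}
Let $h_1,\ldots,h_r$ be the hubs when we stop. The joints in the middle $D$ are exactly the neighbors of $h_r$ in $D$, and all links that meet $D$ are plain. Embed $\Gamma_L$ and $\Gamma_R$ as described in the recursive step. Fill $Z$ from top to bottom in the order
$$h_1,\ldots,h_r,\quad y,\quad \rev(D^-),\quad D^0-y,\quad D^+.$$

We check the conditions of Lemma~\ref{lem:glue}. The order $(h_r,D^0,D^+)$ is noncrossing because no edge covers a joint. By $I_2$ and Lemma~\ref{lem:basic}, it remains noncrossing when we insert $\rev(D^-)$ after $y$ and the other hubs before $h_r$. No edge covers a hub or $y'$, and a vertex of $D^+$ can be covered only by an edge within $\{y'\}\cup D^+$. With Lemma~\ref{lem:basic}(c), this gives~(i).

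Condition~(ii) holds because all neighbors of the hubs and of $D$ in $\Gamma_L$ and $\Gamma_R$ are marked. Condition~(iii) follows from $I_3$ for two hubs, and from~\eqref{eq:heights} for two vertices of $D$. For a hub and a vertex of $D$, note that the neighbors of $D$ outside $D$ lie in the plain links that end at $y$ and start at $y'$. The neighbors of hubs are marked in $\Gamma'$, so they avoid the interiors of these links and are at least as far. Hence the drawing is crossing-free, and all of its edges belong to $H_n$.

It remains to consider the marked vertices of $\Gamma$. The hub $h_1$ is one of them, since it is a root of the initial pocket. It occupies the highest point of $Z$ and is therefore exposed. By~\eqref{eq:interior}, no other hub is marked in $\Gamma$. The other marked vertices of $\Gamma$ have kept their order and their sides throughout, and $h_1$ lies between those in $L$ and those in $R$. By $I_3$ and the preceding paragraph, each of them is at least as far as every neighbor of $Z$ on its side. By Lemma~\ref{lem:glue}, they are exposed as well.

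\smallskip
This proves Lemma~\ref{lem:embed}, and with it Theorem~\ref{thm:main}.

\section{Conclusion\label{sec:con}}

A geometric graph on $n$ points needs only $O(n^{3/2}\sqrt{\log n})$ edges to contain every $n$-vertex outerplanar graph as a crossing-free spanning subgraph. This establishes that a subquadratic bound is possible, but it does not determine the optimum: the best lower bound we know is the $\Omega(n\log n)$ bound for trees. The exponent $3/2$ comes from balancing the cliques at the leaves against the edges at the root. One way to improve it would be to replace these cliques by sparser graphs that still accommodate twisted links. We also leave open whether a subquadratic bound holds when the embeddings must preserve a given outerplanar drawing up to homeomorphism.

\end{document}
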